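\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\hI}[1]{\hh\langle #1\rangle}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

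\title{Darboux coordinates and quantization\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

There are two classical ways to quantize a $C^\infty$ symplectic
manifold. Following Fedosov, one can attach a Weyl algebra to every
point and tie these algebras together by a flat connection. Or one can
cover the manifold by Darboux charts, put the Moyal product on each
chart, and glue, as in Deligne's account \cite{D} of the work of
De~Wilde and Lecomte. In algebraic geometry of characteristic $0$ the
second way is unavailable, because Darboux charts need not exist even
in the \'etale topology.

Bezrukavnikov and Kaledin \cite{BK} carried the first method over to
characteristic $p>2$. Their main theorem \cite[Theorem 1.23]{BK}
concerns a family of symplectic manifolds with a restricted structure,
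whose special fiber $X$ satisfies a cohomological condition. It says
that the family has Frobenius-constant quantizations, and that these
form a torsor over $H^1_{et}(X,\hh_{log})$, where $\hh_{log}$ is the
sheaf of logarithmic $1$-forms. The proof describes restricted
structures by Cartier operations and conformal derivations, and obtains
a Darboux theorem on the Frobenius neighborhood of a point by counting
dimensions of orbits. It then studies the quantizations of this
neighborhood and their automorphism group schemes, and globalizes by
formal geometry. As far as we know, all existing treatments follow this
plan. In particular, the later papers \cite{BV}, \cite{Mu} and
\cite{BKTV} rely on the Darboux theorem in the flat topology.

\medskip

The purpose of this paper is to give a shorter proof by the second
method. We show that a restricted symplectic manifold has Darboux
coordinates \emph{\'etale locally}: there are functions
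$z_1,\dots,z_{2n}$ with the standard brackets and with $z_i^{[p]}=0$.
These coordinates lift to any quantization over an Artin base, and
identify it locally with the Weyl algebra. What remains is ordinary
gluing.

Both the existence and the lifting of coordinates come from one
elementary statement, Lemma~\ref{lift}, which corrects approximate
coordinates one at a time by explicit formulas. We do not need the
description of restricted structures by forms, the automorphism group
schemes, the torsors of formal geometry, or flat cohomology. No result
of \cite{BK} is assumed. We use the Poincar\'e--Birkhoff--Witt theorem,
Jacobson's results on $p$-th powers, the Cartier operator on $1$-forms,
standard properties of smooth and \'etale maps, and the cohomological
classification of gerbes.

We treat all quantization bases, including those with $h$-torsion, over
any field of odd characteristic. In this generality the statement in
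\cite{BK} needs a small correction, since existence can fail when the
field is not algebraically closed. We give the exact condition for
existence, and an example where it fails.

\medskip

The definitions, the classification statements, the induction over
small extensions, and the use of an anti-involution at first order are
all due to \cite{BK}. Tikaradze \cite{T} studied the local structure of
quantizations over completed local rings by splitting off pairs of
conjugate variables. Jacobson's theorem was used to construct
restricted Poisson structures in \cite{BYZ}. Our Lemma~\ref{lift}
imitates the usual inductive proof of the Poincar\'e Lemma, and the
rescaling in Subsection~\ref{drb.sub} is the familiar deformation to
the tangent cone. We have not found the \'etale Darboux theorem in the
literature.

\medskip

Section 1 recalls the definitions and states the results. Section 2
contains the lifting lemma and the Darboux theorem. In Section 3 we
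glue the local models and prove the classification.

\section{Statements and definitions.}

\subsection{Restricted algebras.}\label{def.sub}
Let $k$ be a field of characteristic $p>2$. A \emph{quantized algebra}
is a unital associative $k[h]$-algebra with a $k[h]$-bilinear Lie
bracket $\{-,-\}$ that is a derivation in each argument and satisfies
$ab-ba=h\{a,b\}$. If $h=0$, this is a Poisson algebra. We write
$\ad a=\{a,-\}$, and call $a$ a \emph{Casimir} if $\ad a=0$. Casimirs
are central.

The free quantized algebra on a set is
$T(\mathfrak l)[h]/(ab-ba-h[a,b])_{a,b\in\mathfrak l}$, where
$\mathfrak l$ is the free Lie algebra on that set. By the
Poincar\'e--Birkhoff--Witt theorem it has no $h$-torsion. So a
universal identity may be checked after multiplying it by a power of
$h$. In particular, Jacobson's formulas \cite[V.7]{J} give
\begin{equation}\label{jac}
\ad(x^p)=h^{p-1}(\ad x)^p,\qquad (x+y)^p=x^p+y^p+h^{p-1}L(x,y).
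\end{equation}
Here $L$ is a homogeneous Lie polynomial of degree $p$, and
\begin{equation}\label{lead}
L(x,y)=(\ad x)^{p-1}y+(\text{terms of degree $\geq 2$ in $y$}).
\end{equation}
Modulo $h^{p-1}$, formulas \eqref{jac} yield
$$
2x^py^p\equiv\bigl((x+y)^2-x^2-y^2\bigr)^p=(2xy-h\{x,y\})^p\equiv 2(xy)^p .
$$
Thus, as in \cite{BK}, there is a unique element $P$ of the free
algebra with
\begin{equation}\label{P}
(xy)^p=x^py^p+h^{p-1}P(x,y).
\end{equation}
It is homogeneous of degree $p$ in each variable, and $P(1,y)=0$.
Grading the free algebra by the number of brackets minus the exponent
of $h$, we see that modulo $h$ every term of $P$ has exactly $p-1$
brackets.

\begin{defn}
A \emph{restricted algebra} is a quantized algebra with an operation
$a\mapsto a^{[p]}$ such that $1^{[p]}=0$, $h^{[p]}=h$,
$(\lambda a)^{[p]}=\lambda^pa^{[p]}$ for $\lambda\in k$, and
\begin{gather}
\ad(a^{[p]})=(\ad a)^p,\qquad (a+b)^{[p]}=a^{[p]}+b^{[p]}+L(a,b),
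\label{R1}\\
(ab)^{[p]}=s(a)b^{[p]}+a^{[p]}b^p+P(a,b),\label{R2}
\end{gather}
where $s(a)=a^p-h^{p-1}a^{[p]}$. A Casimir $c$ with $c^{[p]}=0$ is
called a \emph{constant}.
\end{defn}

A two-sided ideal $J\subset A$ is \emph{restricted} if
$\{A,J\}\subset J$ and $J^{[p]}\subset J$. The quotient by such an
ideal is a restricted algebra. We record four consequences of the
axioms.

\begin{itemize}
\item[(a)] By \eqref{jac} and \eqref{P}, the map $s$ is a $p$-linear
ring endomorphism with Casimir values, and $s(h)=0$. Conversely, on a
quantized algebra without $h$-torsion, any such map $s$ with
$s(a)\equiv a^p \bmod h^{p-1}$ defines a restricted structure
$a^{[p]}=(a^p-s(a))/h^{p-1}$.

\item[(b)] If $c$ is a Casimir, then $P(c,a)=c^pP(1,a)=0$, so that
$(ca)^{[p]}=s(c)a^{[p]}+c^{[p]}a^p$.

\item[(c)] For $r\geq 2$, the values of $s^r$ are constants. Indeed,
$c=s(a)$ satisfies $s(c)=c^p$ by (a). Then (b) gives
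$(c^m)^{[p]}=mc^{p(m-1)}c^{[p]}$, so $s^2(a)=c^p$ is a constant.

\item[(d)] A $k[h]$-algebra map that respects the bracket and the
$p$-operation on a set of generators respects them everywhere. A
subalgebra that contains the brackets and the $p$-operations of its
generators is closed under both.
\end{itemize}

From now on $X$ is a \emph{restricted symplectic manifold}: a smooth
$k$-scheme of finite type and of pure dimension $2n$, with a symplectic
form and with a restricted structure on the Poisson sheaf $\calo_X$.
This structure extends uniquely to every scheme \'etale over $X$ (see
Subsection~\ref{bc.sub}). Let $(\omega_{ij})$ be the standard
symplectic $2n\times 2n$ matrix.

\begin{defn}
A \emph{frame} in a restricted algebra is a tuple
$z=(z_1,\dots,z_{2n})$ with $\{z_i,z_j\}=\omega_{ij}$ and
$z_i^{[p]}=0$ for all $i,j$.
\end{defn}

\begin{theorem}\label{darboux}
\'Etale locally on $X$, the sheaf $\calo_X$ has a frame.
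\end{theorem}

This is proved in Subsection~\ref{drb.sub}.

\subsection{Quantizations.}
A \emph{quantization base} is a commutative complete local Noetherian
$k[[h]]$-algebra $B$, with residue field $k$ and maximal ideal
$\m\ni h$, together with a restricted structure $K(b)=b^{[p]}$ for the
zero bracket such that $K(\m)\subset\m$. We have $s(\m)\subset\m^p$,
and so (b) gives, by induction,
\begin{equation}\label{Km}
K(\m^j)\subset\m^{j+1}\qquad\text{for } j\geq 2.
\end{equation}
In particular, each $B_j=B/\m^{j+1}$ is a quantization base. So is
$\ol B=B/hB$, because $K(hb)=hb^p$.

\begin{defn}
Let $B$ be an Artin quantization base. A \emph{$B$-quantization} of $X$
is a Zariski sheaf $\A$ of flat $B$-algebras, with a $B$-bilinear
bracket and a $p$-operation extending $K$ that make it a sheaf of
restricted algebras, together with a restricted isomorphism
$\A/\m\A\cong\calo_X$. For a general base $B$, a $B$-quantization is a
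compatible system of $B_j$-quantizations $\A_j$, or equivalently its
$\m$-adically complete limit. We denote the set of isomorphism classes
by $Q(B,X)$.
\end{defn}

Isomorphisms are required to induce the identity on $\calo_X$. By (a),
a $k[[h]]$-quantization is a Frobenius-constant quantization in the
sense of \cite{BK} that induces the given restricted structure on $X$.
A restricted symplectic family over $\Spec\ol B$ with special fiber $X$
gives a $\ol B$-quantization by completion along $X$.

Let $X^{(r)}$ be the $r$-th Frobenius twist of $X$. We identify the
\'etale sites of $X$ and $X^{(r)}$, and regard $\calo_{X^{(r)}}$ as the
$k$-span of the $p^r$-th powers in $\calo_X$. All cohomology is
\'etale. For a $1$-form $\alpha$ on $X$, let $\alpha'$ be its pullback
to $X^{(1)}$. The Cartier operator
$C:\Omega^1_{X,cl}\to\Omega^1_{X^{(1)}}$ on closed forms has kernel
$\hh=d\calo_X$. In \'etale coordinates $u_i$, with
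$\partial_i=\partial/\partial u_i$, it is given by
$C(\sum a_i\,du_i)=-\sum\partial_i^{p-1}(a_i)\,du_i'$; see
\cite[7.1]{Ka}.

Let $I$ be a finite-dimensional vector space with a $p$-linear map
$K:I\to I$. Define the \'etale sheaf $\hI{I}$ as the kernel of
$$
\Omega^1_{X,cl}\otimes_k I\to\Omega^1_{X^{(1)}}\otimes_k I,\qquad
\alpha\otimes v\mapsto C(\alpha)\otimes v-\alpha'\otimes K(v).
$$
Extend $K$ additively to $\calo_X\otimes I$ by
$K(f\otimes v)=f^p\otimes K(v)$. Then a form $\sum a_i\,du_i$ with
$a_i\in\calo_X\otimes I$ lies in $\hI{I}$ if and only if
\begin{equation}\label{HI}
\partial_ia_j=\partial_ja_i,\qquad \partial_i^{p-1}a_i+K(a_i)=0
\qquad\text{for all } i,j.
\end{equation}
If $K=0$, then $\hI{I}=\hh\otimes I$. If $I$ is a line spanned by a
vector fixed by $K$, then $\hI{I}$ is the sheaf
$\hh_{log}\cong\calo_X^*/\calo_{X^{(1)}}^*$ of logarithmic forms
\cite[III.4]{Mi}.

We call $X$ \emph{admissible} if the map
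$H^i(X,\calo_{X^{(1)}})\to H^i(X,\calo_X)$ is bijective for $i=1,2,3$.
These sheaves are coherent on $X^{(1)}$, so Zariski cohomology gives
the same condition. Since $\hh\cong\calo_X/\calo_{X^{(1)}}$,
admissibility implies
\begin{equation}\label{van}
H^1(X,\hh)=H^2(X,\hh)=0,
\end{equation}
and this is all that we use.

\subsection{Classification.}
For a quantization base $B$, put $V=\m/\m^2$, and let $\ol V$ be the
same space for $\ol B$. Both carry a $p$-linear map $K$. The next two
results correspond to \cite[Proposition 1.22 and Theorem 1.23]{BK}.
They are proved in Subsection~\ref{pf.sub}.

\begin{prop}\label{class}
If $X$ is admissible, there is a natural bijection
$$
Q(B,X)\cong H^1(X,\hI{V}),
$$
compatible with passing to quotients of $B$.
\end{prop}

Suppose that $h\neq 0$ in $B$. Then $h\notin\m^2$, since otherwise
$h=K(h)$ would lie in every power of $\m$ by \eqref{Km}. We get an
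exact sequence compatible with $K$,
\begin{equation}\label{seq}
0\longrightarrow kh\longrightarrow V\longrightarrow\ol V\longrightarrow 0,
\end{equation}
and $\hI{kh}=\hh_{log}$. For a $\ol B$-quantization $\ol\A$, let
$Q(B,\ol\A)$ be the set of isomorphism classes of pairs consisting of a
$B$-quantization $\A$ and an isomorphism $\A/h\A\cong\ol\A$.

\begin{theorem}\label{main}
Let $X$ be admissible, let $B$ be a quantization base with $h\neq 0$,
and let $\ol\A$ be a $\ol B$-quantization of $X$.
\begin{itemize}
\item[\rm(i)] The set $Q(B,\ol\A)$ is non-empty if and only if the
class of $\ol\A$ in $H^1(X,\hI{\ol V})$ lifts to $H^1(X,\hI{V})$. In
that case it is naturally a torsor over $H^1(X,\hh_{log})$.
\item[\rm(ii)] Suppose that \eqref{seq} has a splitting compatible with
$K$. This is automatic if $k$ is algebraically closed, or if
$B=k[[h]]$. Then $Q(B,\ol\A)$ is non-empty, and it maps bijectively
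onto the fiber of $Q(B,X)\to Q(\ol B,X)$ over $\ol\A$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.23]{BK} the fiber in (ii) is asserted to be a
non-empty torsor for all $k$ and $B$. The proof there uses both
$h\neq0$ and a splitting of \eqref{seq}, and neither hypothesis can be
dropped. If $h=0$, the fiber is a single point. In
Subsection~\ref{ex.sub} we give an example over $\mathbb F_p$ in which
it is empty.

Our other conventions are the ones used in the proof in \cite{BK}.
There, too, a family enters through its completion along the special
fiber, and $\m$ is taken to be a restricted ideal. The special fiber is
called reduced and quasiregular. Reducedness is used as injectivity of
the relative Frobenius map, and in this sense the condition means
smoothness. Finally, we omit the ``regularity'' condition on
quantizations, which is meant for non-reduced schemes and is treated in
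\cite{BK} as automatic for reduced $X$.
\end{remark}

\section{Local theory.}

\subsection{Base change.}\label{bc.sub}
We first check that restricted structures survive extension of scalars.
We use Jacobson's theorem \cite[V.7, Theorem 11]{J}: if a Lie algebra
over $k$ has a basis $(e_i)$ such that every $(\ad e_i)^p$ is an inner
derivation, then it has a $p$-homogeneous operation satisfying
\eqref{R1}.

\begin{lemma}\label{bc}
Let $R\to R'$ and $R\to A$ be maps of restricted algebras. Assume that
$R$ and $R'$ have zero bracket, and that $R$ maps to Casimirs of $A$.
Then $R'\otimes_RA$, with the $R'$-bilinear bracket, has a unique
restricted structure extending those of $R'$ and $A$.
\end{lemma}

\begin{proof}
By (b), the element $(c\otimes a)^{[p]}$ has to be
$\phi(c,a)=s(c)\otimes a^{[p]}+c^{[p]}\otimes a^p$. This gives
uniqueness. The map $\phi$ is additive in $c$, and
$\phi(cr,a)=\phi(c,ra)$ for $r\in R$ by (b). From \eqref{jac} and
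$s(c)+h^{p-1}c^{[p]}=c^p$ we get
\begin{align*}
\ad\phi(c,a)&=(\ad(c\otimes a))^p,\\
\phi(c,a+b)&=\phi(c,a)+\phi(c,b)+L(c\otimes a,c\otimes b).
\end{align*}
By the first formula and Jacobson's theorem, $R'\otimes_RA$ has some
$p$-homogeneous operation $\pi$ satisfying \eqref{R1}. The difference
$\phi(c,a)-\pi(c\otimes a)$ is biadditive and $R$-balanced, and its
values are Casimirs. It therefore defines a $p$-linear map from
$R'\otimes_RA$ to the Casimirs. Adding this map to $\pi$, we get an
operation that satisfies \eqref{R1} and equals $\phi$ on pure tensors.

It remains to check \eqref{R2}. The difference of its two sides is
biadditive, by \eqref{R1} and the universal identities
\begin{align*}
P(a+a',b)-P(a,b)-P(a',b)&=L(ab,a'b)-L(a,a')b^p,\\
P(a,b+b')-P(a,b)-P(a,b')&=L(ab,ab')-a^pL(b,b'),
\end{align*}
which are clear after multiplication by $h^{p-1}$. For pure tensors
$c\otimes a$ and $c'\otimes b$, both sides of \eqref{R2} expand to
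\[
s(cc')\otimes\bigl(s(a)b^{[p]}+a^{[p]}b^p\bigr)
+(cc')^{[p]}\otimes a^pb^p+(cc')^p\otimes P(a,b).\qedhere
\]
\end{proof}

In particular, let a commutative $k$-algebra $Z$ map to the constants
of $A$, and let $Z'$ be any commutative $Z$-algebra. Then
$Z'\otimes_ZA$ is a restricted algebra in which $Z'$ consists of
constants. To see this, take $R=Z[h]$ and $R'=Z'[h]$, with $s(h)=0$ and
$s(c)=c^p$ for $c$ in $Z$ or $Z'$.

For example, if $U\to X$ is \'etale, then
\begin{equation}\label{cart}
\calo_U=\calo_{U^{(r)}}\otimes_{\calo_{X^{(r)}}}\calo_X .
\end{equation}
Taking $r=2$ and using (c), we see that the restricted structure of $X$
extends uniquely to $U$.

\subsection{Lifting frames.}
Let $J$ be a restricted ideal of a restricted algebra $A$, with
$J^2=\{J,J\}=0$. For $a\in J$ we have $(\ad a)^2=0$, so $a^{[p]}$ is a
Casimir. By \eqref{lead},
\begin{equation}\label{lin}
(x+a)^{[p]}=x^{[p]}+(\ad x)^{p-1}a+a^{[p]}\qquad(x\in A,\ a\in J).
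\end{equation}

\begin{lemma}\label{lift}
Assume that for every $w\in A$ the map $b\mapsto b-(wb)^{[p]}$ from $J$
to itself is surjective. Then every frame of $A/J$ lifts to a frame of
$A$.
\end{lemma}

\begin{proof}
Choose any lifts $z_i\in A$. Let $u_j$ be the $k$-linear combinations
of the $z_i$ given by the inverse of the matrix $\omega$, so that
$\{z_i,u_j\}\equiv\delta_{ij}\bmod J$. The operators
$\partial_i=\ad z_i$ on $J$, and the left multiplications by the $u_j$
on $J$, do not depend on the lifts. The $\partial_i$ commute with each
other, and
$$
\partial_i(u_ja)=u_j\partial_ia+\delta_{ij}a\qquad(a\in J).
$$
Suppose, by induction on $m$, that $z_i^{[p]}=0$ and
$\{z_i,z_j\}=\omega_{ij}$ for all $i<m$ and all $j$. These relations
persist if we change $z_m,\dots,z_{2n}$ by elements of
$$
M=\{a\in J\mid\partial_ia=0\text{ for all } i<m\}.
$$
The space $M$ is stable under $\partial=\partial_m$ and under
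multiplication by $u=u_m$.

First we correct $z_m$. The element $e=z_m^{[p]}\in J$ is killed by
$\partial_1,\dots,\partial_m$, because
$\{e,z_i\}=(\ad z_m)^pz_i$ and $\{z_m,z_i\}$ is a scalar for $i\leq m$.
Choose $b\in J$ with $b-(u^{p-1}b)^{[p]}=e$. Then $b-e$ is a Casimir,
so $b$ is also killed by $\partial_1,\dots,\partial_m$. Hence
$a=u^{p-1}b$ lies in $M$, and $\partial^{p-1}a=(p-1)!\,b=-b$. By
\eqref{lin},
$$
(z_m+a)^{[p]}=e-b+a^{[p]}=0.
$$
We replace $z_m$ by $z_m+a$.

Next we correct $z_j$ for each $j>m$. The error
$c=\{z_m,z_j\}-\omega_{mj}$ lies in $M$ by the Jacobi identity, and
$\partial^{p-1}c=\{z_m^{[p]},z_j\}=0$. Put
$$
a_j=\sum_{l=1}^{p-1}\frac{(-u)^l}{l!}\,\partial^{l-1}c\ \in M.
$$
The sum for $\partial a_j$ telescopes to $-c$, so
$\{z_m,z_j+a_j\}=\omega_{mj}$. Replacing $z_j$ by $z_j+a_j$ completes
the induction step.
\end{proof}

\subsection{The Darboux theorem.}\label{drb.sub}
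The hypothesis of Lemma~\ref{lift} holds trivially if $J^{[p]}=0$. This
case gives the following.

\begin{lemma}\label{smooth}
Let $Z$ be a Noetherian $k$-algebra of constants in a restricted
algebra $A$, and assume that $A$ is a finite projective $Z$-module.
Then the functor
$$
Z'\longmapsto\{\text{frames of }Z'\otimes_ZA\}
$$
is represented by a smooth $Z$-scheme $Y(A/Z)$. In particular, the
image of $Y(A/Z)$ in $\Spec Z$ is open.
\end{lemma}

\begin{proof}
The functor $Z'\mapsto Z'\otimes_ZA$ is represented by a vector bundle
$E$. The bracket and the $p$-operation are natural in $Z'$, so they are
morphisms of schemes. Hence frames form a closed subscheme of $E^{2n}$.
If $\mathfrak a\subset Z'$ is an ideal of square zero, then
$J=\mathfrak a\,(Z'\otimes_ZA)$ satisfies $J^2=\{J,J\}=0$, and
$J^{[p]}=0$ by (b). Lemma~\ref{lift} now verifies the infinitesimal
criterion for smoothness.
\end{proof}

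\begin{proof}[Proof of Theorem~\ref{darboux}]
We may assume that $X=\Spec A$. Let $X^{(2)}=\Spec Z$. Then $A$ is
finite projective over $Z$, and $Z$ consists of constants by (c). It
suffices to show that $Y(A/Z)\to X^{(2)}$ is surjective. Indeed, a
smooth surjection has sections \'etale locally, and by \eqref{cart} a
section over $U^{(2)}$ is a frame on $U$.

So let $Z\to\bar k$ be a point with values in an algebraic closure of
$k$. We need a frame in $F=\bar k\otimes_ZA$. This is a
finite-dimensional local algebra. If $\n$ is its maximal ideal, then
$\n/\n^2$ is a cotangent space of $X_{\bar k}$. Hence there are
$f_i\in\n$ with $\{f_i,f_j\}\equiv\omega_{ij}\bmod\n$.

Adjoin an invertible constant $t$, and rescale the operations on
$F[t,t^{-1}]$:
$$
\{a,b\}_t=t^2\{a,b\},\qquad a^{[p]_t}=t^{2p-2}a^{[p]}.
$$
This is again a restricted algebra, since $h=0$ and all terms of $L$
and $P$ have $p-1$ brackets. Let $\wt F$ be its $\bar k[t]$-subalgebra
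generated by $t^{-1}\n$. It contains $F$. As $\n$ is nilpotent, $\wt F$
is a finite torsion-free $\bar k[t]$-module, and hence is free. For
$f,g\in\n$ we have
$$
\{f/t,g/t\}_t=\{f,g\},\qquad (f/t)^{[p]_t}=t^{p-2}f^{[p]}.
$$
By (d), $\wt F$ is a restricted subalgebra. Since $\n\subset t\wt F$
and $p>2$, the same formulas show that the $f_i/t$ form a frame of
$\wt F/t\wt F$.

By Lemma~\ref{smooth}, the image of $Y(\wt F/\bar k[t])$ in the affine
line is open. It contains $0$, so it contains some $\tau\in\bar k^*$.
Thus $\wt F/(t-\tau)=F$ has a frame $z$ for the rescaled operations
with $t=\tau$. Then $\tau z$ is a frame for the original operations.
\end{proof}

\section{Gluing.}

\subsection{The setup.}
In this subsection $B$ is an Artin quantization base. Fix $q=p^r$ with
$r\geq2$ and $\m^q=0$. We first explain how to localize a
$B$-quantization $\A$ in the \'etale topology.

Since $s(\m)\subset\m^p$, the ring map $s^r$ kills $\m\A$. By (c), it
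induces a $k$-algebra map $\sigma:\calo_{X^{(r)}}\to\A$ whose values
are constants, and which lifts the inclusion
$\calo_{X^{(r)}}\subset\calo_X$. By flatness, $\A$ is an iterated
extension of copies of $\calo_X$, so $\sigma$ makes it a vector bundle
on $X^{(r)}$. Isomorphisms of quantizations commute with $s$, and are
therefore maps of vector bundles.

For an \'etale map $U\to X$, put
$\A_U=\calo_{U^{(r)}}\otimes_{\calo_{X^{(r)}}}\A$. By Lemma~\ref{bc}
and \eqref{cart}, this is a $B$-quantization of $U$, and it does not
change if we increase $r$. Its own map $\sigma$ is
$c\mapsto c\otimes1$. Indeed, these two central maps agree on
$\calo_{X^{(r)}}$ and modulo a nilpotent ideal, and
$U^{(r)}\to X^{(r)}$ is unramified. \'Etale descent for vector bundles
now shows that $B$-quantizations form a stack on the \'etale site of
$X$; the operations descend as maps of sheaves.

\begin{lemma}\label{weyl}
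Let $U$ be \'etale over $X$, and let $\bar z$ be a frame of $\calo(U)$.
There is a $B$-quantization $\W_B$ of $U$ with a frame $z$ lifting
$\bar z$. The pair $(\W_B,z)$ is unique up to a unique isomorphism.
\end{lemma}

\begin{proof}
Let $W$ be the Weyl algebra, generated over $k[h]$ by
$z_1,\dots,z_{2n}$ with relations $z_iz_j-z_jz_i=h\omega_{ij}$. It is
free over $k[h]$ on the ordered monomials, and the $z_i^p$ are central.
Define a $p$-linear ring map $s:W\to W$ by $s(h)=0$ and $s(z_i)=z_i^p$.
Modulo $h^{p-1}$, the map $a\mapsto a^p$ is a ring map with the same
values on generators. So by (a), $W$ is a restricted algebra, and $z$
is a frame in it. The elements $z_i^q=s^r(z_i)$ are constants.

The matrix $(\{\bar z_i,\bar z_j\})$ is invertible, so
$\bar z:U\to\mathbb A^{2n}$ is \'etale. Applying Lemma~\ref{bc} twice,
we define
$$
\W_B=\calo_{U^{(r)}}\otimes_{k[z_1^q,\dots,z_{2n}^q]}
\bigl(B\otimes_{k[h]}W\bigr).
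$$
This sheaf is flat over $B$. Its reduction modulo $\m$ is $\calo_U$, by
\eqref{cart} for the map $\bar z$, and the operations agree by (d).

Let $\A$ be another $B$-quantization of $U$, with a frame $y$ lifting
$\bar z$. Then $y_iy_j-y_jy_i=h\omega_{ij}$ and
$\sigma(\bar z_i^{\,q})=s^r(y_i)=y_i^q$. So there is a unique algebra
map $\W_B\to\A$ that is linear over $B$ and $\calo_{U^{(r)}}$ and sends
$z$ to $y$. It respects the operations by (d). It is the identity
modulo $\m$, and so it is an isomorphism by flatness.
\end{proof}

\subsection{Small extensions.}
Recall that a \emph{gerbe banded by} an abelian sheaf $H$ is a stack in
groupoids in which objects exist locally, any two objects are locally
isomorphic, and the automorphism sheaves are identified with $H$
compatibly with restrictions and isomorphisms. A gerbe has a class in
$H^2(X,H)$, which vanishes exactly when there is a global object. In
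that case the isomorphism classes of global objects form a torsor over
$H^1(X,H)$, which acts by regluing \cite[III.2, IV.3]{G}.

\begin{prop}\label{step}
Let $B$ be an Artin quantization base, and let $I\subset\m$ be a
restricted ideal with $\m I=0$. Let $\A_0$ be a $B/I$-quantization of
$X$. Then the liftings of $\A_0$, that is, the $B$-quantizations $\A$
with an isomorphism $\A/I\A\cong\A_0$, form a gerbe banded by $\hI{I}$
on the \'etale site of $X$.
\end{prop}

\begin{proof}
\emph{Frames lift locally.} For a lifting $\A$, flatness identifies
$J=I\A$ with $\calo_X\otimes I$. We have $J^2=\{J,J\}=0$. Since
$s(I)=0$, (b) shows that the $p$-operation on $J$ is the map $K$ of
\eqref{HI}. For a function $w$ on $U$, the endomorphism
$b\mapsto b-K(wb)$ of the vector group $U\times I$ over $U$ has
identity differential. So it is \'etale, and it is surjective because
the fibers are connected groups. Thus Lemma~\ref{lift} applies to the
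\'etale stalks of $\A$, and every local frame of $\A_0$ lifts \'etale
locally to $\A$.

Starting from Theorem~\ref{darboux} and applying this along the powers
of the maximal ideal, we see that every quantization over an Artin base
has frames \'etale locally.

\emph{Local existence and uniqueness.} Choose locally a frame of
$\A_0$. By Lemma~\ref{weyl}, it identifies $\A_0$ with $\W_{B/I}$,
which has the lifting $\W_B$. Given two liftings, lift the frame
locally to both. Lemma~\ref{weyl} provides an isomorphism that matches
the lifted frames. By the uniqueness in that lemma, it is the identity
on $\A_0$.

\emph{Automorphisms.} An automorphism of a lifting $\A$ has the form
$\id+D$, where $D$ factors through a derivation
$\calo_X\to\calo_X\otimes I$. As $X$ is symplectic, there is a unique
$I$-valued $1$-form $\alpha$ with $D(f)=\alpha(\ad f)$ for all $f$. This
embeds the automorphism sheaf into $\Omega^1_X\otimes I$, compatibly
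with isomorphisms of liftings.

To find the image, choose locally a frame $z$ of $\A$. Let $u_j$ be the
linear combinations of the $\bar z_i$ for which
$\ad\bar z_i=\partial/\partial u_i=\partial_i$. Then
$\alpha=\sum a_i\,du_i$, where $a_i=D(z_i)$. By Lemma~\ref{weyl}, a
tuple $(a_i)$ in $J$ comes from an automorphism if and only if
$(z_i+a_i)$ is a frame. Using \eqref{lin}, we compute
\begin{align*}
\{z_i+a_i,z_j+a_j\}&=\omega_{ij}+\partial_ia_j-\partial_ja_i,\\
(z_i+a_i)^{[p]}&=\partial_i^{p-1}a_i+K(a_i).
\end{align*}
So the condition is exactly \eqref{HI}.
\end{proof}

At first order there is a distinguished global object.

\begin{lemma}\label{first}
Equip $\A^\circ=\calo_X[h]/h^2$ with the $h$-bilinear extension of the
bracket, and with the product and $p$-operation
$$
f*g=fg+\tfrac h2\{f,g\},\qquad
(f+hg)^{[p]}=f^{[p]}+h\bigl((\ad f)^{p-1}g+g^p\bigr),
$$
where $f,g\in\calo_X$. Then $\A^\circ$ is a $k[h]/h^2$-quantization of
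$X$.
\end{lemma}

\begin{proof}
The axioms can be checked \'etale locally, so it suffices to identify
$\A^\circ$ with $\W=\W_{k[h]/h^2}$ wherever there is a frame. Let
$\iota$ be the anti-involution of $W$ with $\iota(z_i)=z_i$ and
$\iota(h)=-h$. It preserves the bracket. It commutes with $s$ and fixes
$h^{p-1}$, so it also preserves the $p$-operation. Extend it
$\calo_{U^{(r)}}$-linearly to $\W$.

The map $\iota$ acts by $1$ on $\W/h\W$ and by $-1$ on $h\W$. Hence
$\W=\W^\iota\oplus h\W^\iota$, and reduction identifies $\W^\iota$ with
$\calo_U$. The sheaf $\W^\iota$ is closed under the bracket, the
$p$-operation and the product $\frac12(ab+ba)$. Under the
identification, these must be the three operations of $\calo_U$. The
stated formulas now follow from
$ab=\frac12(ab+ba)+\frac h2\{a,b\}$, from \eqref{lin}, and from
$(hg)^{[p]}=hg^p$.
\end{proof}

\subsection{The proofs.}\label{pf.sub}
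Now let $X$ be admissible, and let $B$ be any quantization base. Put
$I_j=\m^j/\m^{j+1}$. For $j\geq2$ we have $\hI{I_j}=\hh\otimes I_j$ by
\eqref{Km}. So Proposition~\ref{step} and \eqref{van} give the
following.
\begin{itemize}
\item[$(*)$] For $j\geq2$, every $B_{j-1}$-quantization lifts to $B_j$.
Given two $B_j$-quantizations, every isomorphism between their
reductions to $B_{j-1}$ lifts, and its lifts form a torsor over
$H^0(X,\hh)\otimes I_j$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{class}]
By $(*)$, the map $Q(B,X)\to Q(B_1,X)$ is bijective. By
Lemmas~\ref{bc} and~\ref{first}, the target contains the point
$B_1\otimes_{k[h]/h^2}\A^\circ$. By Proposition~\ref{step} with $I=V$,
it is a torsor over $H^1(X,\hI{V})$, and this point trivializes it.
Passing to a quotient of $B$ preserves the base point and induces the
natural map on bands, which gives the compatibility.
\end{proof}

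\begin{proof}[Proof of Theorem~\ref{main}]
(i) The criterion for non-emptiness follows from
Proposition~\ref{class} for $B$ and $\ol B$. Since $\ol B_1=B_1/kh$,
Proposition~\ref{step} shows that $Q(B_1,\ol\A_1)$ is either empty or a
torsor over $H^1(X,\hh_{log})$. It therefore suffices to prove that the
map $Q(B,\ol\A)\to Q(B_1,\ol\A_1)$ is bijective.

It is surjective: by $(*)$ for $B$, a quantization $\A_1$ extends to a
$B$-quantization $\A$, and by $(*)$ for $\ol B$, an isomorphism
$\A_1/h\cong\ol\A_1$ extends to $\A/h\cong\ol\A$.

For injectivity, let $\A$ and $\A'$ be two liftings of $\ol\A$. Suppose
that $j\geq2$ and that $g_{j-1}:\A_{j-1}\to\A'_{j-1}$ is an isomorphism
inducing the identity of $\ol\A_{j-1}$. Lift it to an isomorphism $g_j$
by $(*)$. Modulo $h$, this lift differs from the identity of $\ol\A_j$
by an element of $H^0(X,\hh)\otimes\ol I_j$, where $\ol I_j$ is the
analogue of $I_j$ for $\ol B$. The map $I_j\to\ol I_j$ is onto, so we
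can change $g_j$ to make this element zero. By induction, liftings that
are isomorphic over $B_1$ are isomorphic over $B$.

(ii) A splitting of \eqref{seq} gives
$$
H^1(X,\hI{V})=H^1(X,\hh_{log})\oplus H^1(X,\hI{\ol V}).
$$
So the fiber of $Q(B,X)\to Q(\ol B,X)$ over $\ol\A$ is a non-empty
torsor over $H^1(X,\hh_{log})$, and by (i), so is $Q(B,\ol\A)$. On both
sets the group acts by regluing $\A_1$. Hence the forgetful map is
equivariant, and therefore bijective.

If $B=k[[h]]$, then $\ol V=0$ and there is nothing to split. Finally,
let $k$ be algebraically closed, and let $h,v_1,\dots,v_d$ be a basis
of $V$. We look for a linear form $\ell$ on $V$ with $\ell(h)=1$ and
$\ell(v_i)^p=\ell(Kv_i)$. These are $d$ equations in the $d$ unknowns
$\ell(v_i)$. Their homogenizations have a common zero in $\mathbb P^d$,
and none at infinity, so a solution exists. By $p$-linearity,
$\ell(Kv)=\ell(v)^p$ for all $v$. Thus $\ker\ell$ is a $K$-stable
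complement to $kh$.
\end{proof}

\subsection{An example.}\label{ex.sub}
We finish by showing that the condition in Theorem~\ref{main}~(i) can
fail. Let $k=\mathbb F_p$ and $X=T^*\mathbb P^1$, with the restricted
structure coming from differential operators \cite[1.2, 1.3]{BV}. This
$X$ is admissible, since $H^i(X,\calo_X)=0$ for $i>0$. Take
$$
B=k[h,t]/(h,t)^2,\qquad K(h)=h,\quad K(t)=t+h.
$$
Then $\ol V=kt$ and $\hI{\ol V}=\hh_{log}$. Let $\ol\A$ be the
$\ol B$-quantization whose class is the image of $\calo(1)$ under
$d\log:\Pic(X)\to H^1(X,\hh_{log})$. It is the structure sheaf of a
restricted symplectic family over $\Spec k[t]/t^2$.

The $K$-fixed vectors of $V_{\bar k}$ form an $\mathbb F_p$-space $N$
with basis $h$, $t+ah$, where $a^p+1=a$. This is also a basis of
$V_{\bar k}$, so $\hI{V_{\bar k}}=\hh_{log}\otimes_{\mathbb F_p}N$. The
sheaves $\hI{I}$ make sense on any smooth scheme and are functorial
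under pullback. On the zero section we have
$H^1(\mathbb P^1_{\bar k},\hh_{log})=\Pic(\mathbb P^1_{\bar k})/p
=\mathbb F_p$, because the Brauer group of $\mathbb P^1_{\bar k}$
vanishes. Hence $H^1(\mathbb P^1_{\bar k},\hI{V_{\bar k}})=N$ as a
Galois module.

A lifting of the class of $\ol\A$ would therefore restrict to a
Galois-invariant element of $N$ that maps to $t\in\ol V$. This would be
a $K$-fixed vector $t+\lambda h$ with $\lambda\in\mathbb F_p$. But
$K(t+\lambda h)=t+(\lambda+1)h$. So $Q(B,\ol\A)$ is empty.

\end{document}
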